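\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\M}{M}

\begin{document}

\title[The groupoid graded Wedderburn--Artin Theorem]{A Short Proof of the Groupoid Graded Wedderburn--Artin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the structure theorem for groupoid graded semisimple rings due to Cristiano, Marques de Souza and S\'anchez. We write each local identity as a shortest sum of homogeneous products whose right factors lie in prescribed minimal graded right ideals. One elimination step shows that the factors satisfy the relations needed for matrix units. The graded division rings, the shifts, the finiteness conditions and the isomorphism are all read off from these sums. We recover every condition in the known characterizations of gr-semisimple rings and of gr-simple $\Gamma_0$-artinian rings as rings of matrices or of endomorphisms, together with their left-right symmetry.
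\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Wedderburn--Artin Theorem identifies semisimple rings with finite products of matrix rings over division rings. It has counterparts for group graded rings \cite[Theorem~2.10.10]{NVO} and for small preadditive categories \cite{Mit}. Gradings by a groupoid $\Gamma$, whose module theory was developed in \cite{Lund} and \cite{CLP}, provide a common setting for both.

Cristiano, Marques de Souza and S\'anchez established the theorem in this setting. They showed that the gr-semisimple rings are the products of summable families of gr-simple $\Gamma_0$-artinian rings \cite[Theorem~5.30]{CMS}, and that the latter are graded matrix rings, possibly of infinite size, over gr-prime graded division rings \cite[Theorem~5.23]{CMS}. Their argument follows the module theoretic route. It uses the direct sum decompositions of gr-semisimple modules from \cite{CLP}, separates $R_R$ into isoshiftical components, proves a graded Schur Lemma, and converts endomorphisms of direct sums of shifted modules into matrices. They also give a second proof of the gr-simple case through a graded density theorem. We know of no other proofs in this generality.

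Our purpose is to prove both results, Theorems~\ref{thm:simple} and~\ref{thm:semisimple} below, by one computation inside the ring. The idea is easiest to see for an ungraded unital ring $R$ with a minimal right ideal $S$ such that $RS=R$. Write $1=x_1y_1+\dots+x_ny_n$ with $y_k\in S$ and $n$ as small as possible. A nontrivial relation $\sum_kx_ks_k=0$ with $s_k\in S$ could be used to remove a term, so there is none. Since $\sum_kx_k(y_kx_ls)=x_ls$, we get
\[
y_kx_ls=\delta_{kl}s\qquad\text{for all } s\in S.
\]
Thus $q=y_1x_1$ is an idempotent generator of $S$, and $(a_{kl})\mapsto\sum x_ka_{kl}y_l$ turns out to be an isomorphism $\M_n(qRq)\to R$. In the graded case we take one such sum for each object of $\Gamma$. The degrees of the $y_k$ are the shifts. The two finiteness conditions in the theorem, $d$-finiteness and summability, hold because each sum is finite. All the gr-simple factors are obtained at once.

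The closest earlier arguments are the short proofs of the ungraded theorem. Henderson \cite{Hen} and Nicholson \cite{Nic} start from an idempotent, which Brauer's Lemma on minimal one-sided ideals supplies, and identify $R$ with the endomorphism ring of a vector space. Bre\v{s}ar \cite{Bre1,Bre2} avoids modules. He applies Brauer's Lemma in successive corner rings, obtains a complete set of orthogonal idempotents, and then connects them to form matrix units. Gao \cite{Gao} obtains matrix units from a decomposition of $R_R$ and standard facts on equivalent idempotents. Our passage from matrix units to an isomorphism is the one used by Bre\v{s}ar and Gao, and our check that $qRq$ is a division ring is also the usual one. Shortest expressions of $1$ are a familiar textbook device for proving $R_R\cong S^n$. The simplification lies in reading the matrix relations directly from such an expression. This one step replaces the three separate tasks of finding an idempotent, completing it to an orthogonal family, and connecting the members of that family.

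\medskip

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:matrices} contains the two facts about graded matrix rings that give the easy implications. The structure theorems are proved in Section~\ref{sec:structure}, whose core is Proposition~\ref{prop:key}. Section~\ref{sec:nonunital} is not needed for them: it recovers the version without local identities \cite[Theorem~6.5]{CMS}, with no appeal to density. No result from the works cited is used in the proofs. We do not revisit the separate uniqueness theorems of \cite{CMS}.

\section{Preliminaries}\label{sec:prelim}

Our terminology agrees with that of \cite{CMS}.

\subsection{Groupoid graded rings}
Fix a groupoid $\Gamma$ and identify its set of objects $\Gamma_0$ with the set of identity morphisms. A morphism $\gamma$ has domain $d(\gamma)$ and range $r(\gamma)$, and $\gamma\delta$ is defined when $d(\gamma)=r(\delta)$. For $e\in\Gamma_0$, we write $e\Gamma$ for the set of morphisms with range $e$, and $e\Gamma e$ for the group of those that also have domain $e$.

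A \emph{$\Gamma$-graded ring} is an associative ring $R=\bigoplus_{\gamma\in\Gamma}R_\gamma$ with $R_\gamma R_\delta\subseteq R_{\gamma\delta}$. Here and below, a component indexed by an undefined product is zero. The component of degree $\gamma$ of an element $a$ is $a_\gamma$, and $\supp(R)=\{\gamma:R_\gamma\neq0\}$. The ring is \emph{object unital} if there are elements $1_e\in R_e$ $(e\in\Gamma_0)$, possibly zero, such that $1_{r(\gamma)}a=a=a1_{d(\gamma)}$ for $a\in R_\gamma$. \emph{Until Section~\ref{sec:nonunital}, every graded ring is object unital.} The symbol $\cong_{gr}$ denotes a degree preserving ring isomorphism. The opposite ring is graded by $(R^{op})_\gamma=R_{\gamma^{-1}}$.

A nonzero graded ring $R$ is \emph{gr-simple} if its only graded ideals are $0$ and $R$, and \emph{gr-prime} if the product of any two nonzero graded ideals is nonzero. It is a \emph{gr-division ring} if each nonzero $a\in R_\gamma$ has an inverse $a^{-1}\in R_{\gamma^{-1}}$, meaning that $aa^{-1}=1_{r(\gamma)}$ and $a^{-1}a=1_{d(\gamma)}$. A gr-division ring with support in some $e\Gamma e$ is gr-prime, since all products of its nonzero homogeneous elements are nonzero.

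We call $R$ \emph{right gr-semisimple} if it is a sum of minimal graded right ideals. We call it \emph{right $\Gamma_0$-artinian} if, for each $e\in\Gamma_0$, the graded right ideals contained in $R(e)=\bigoplus_{\gamma\in e\Gamma}R_\gamma$ satisfy the descending chain condition. The left-hand notions are the same conditions on $R^{op}$. Note that a minimal graded right ideal $S$ satisfies
\begin{equation}\label{eq:minimal}
sR=S\qquad\text{for every nonzero homogeneous } s\in S.
\end{equation}

The \emph{graded product} $\prod^{gr}_{j\in J}R_j$ has $\prod_{j\in J}(R_j)_\gamma$ as its component of degree $\gamma$. The family $\{R_j:j\in J\}$ is \emph{summable} if this product equals $\bigoplus_{j\in J}R_j$, that is, if for each $\gamma$ only finitely many $(R_j)_\gamma$ are nonzero.

\subsection{Groupoid graded modules}
Modules are needed only because they occur in some of the statements. Let $D$ be a graded ring. A \emph{graded right $D$-module} is a right module $V=\bigoplus_\gamma V_\gamma$ with $V_\gamma D_\delta\subseteq V_{\gamma\delta}$ and $v1_{d(\gamma)}=v$ for $v\in V_\gamma$. The component of degree $\gamma$ of the graded ring $\END_D(V)$ consists of the endomorphisms $g$ with $g(V_\delta)\subseteq V_{\gamma\delta}$ for all $\delta$.

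A family of nonzero elements $v_k\in V_{\gamma_k}$ is a \emph{pseudo-basis} if every element of $V$ is uniquely a finite sum $\sum_kv_ka_k$ with $a_k\in1_{d(\gamma_k)}D$. The module $V$ is \emph{$\Gamma_0$-finite dimensional} if each summand $V(e)=\bigoplus_{\gamma\in e\Gamma}V_\gamma$ has a finite pseudo-basis.

\section{Graded rings of matrices}\label{sec:matrices}

\emph{In this section, $D$ denotes a $\Gamma$-graded ring.}

\subsection{Gradings on matrix rings}
Let $\overline{\Sigma}=(\Sigma_i)_{i\in I}$ be a nonempty family of nonempty subsets of $\Gamma$. It is \emph{matricial for $D$} if
\begin{enumerate}[\rm (a)]
\item $d$ and $r$ are injective on each $\Sigma_i$, and $1_{r(\sigma)}\neq0$ in $D$ for all $\sigma\in\Sigma_i$;
\item it is \emph{$d$-finite}: for each $e\in\Gamma_0$, only finitely many $\Sigma_i$ contain a morphism with domain $e$.
\end{enumerate}
Write $aE_{ii'}$ for the $I\times I$ matrix with entry $a$ in position $(i,i')$ and zeros elsewhere. The ring $\M_I(D)(\overline{\Sigma})$ is the additive span of the matrices
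\[
aE_{ii'}\qquad(\sigma\in\Sigma_i,\ \tau\in\Sigma_{i'},\ a\in D_\alpha,\ r(\alpha)=r(\sigma),\ d(\alpha)=r(\tau)),
\]
where such a matrix is given the degree $\sigma^{-1}\alpha\tau$. Since $r$ is injective on each $\Sigma_i$, the degree is well defined, and in a nonzero product of two such matrices the two middle shifts cancel. So this is a graded ring. It is object unital, the identity at $e$ being the finite sum of the matrices $1_{r(\sigma)}E_{ii}$ with $\sigma\in\Sigma_i$ and $d(\sigma)=e$.

When $\Sigma_i=\{\sigma_i\}$ for all $i$, we write $\overline{\sigma}=(\sigma_i)_{i\in I}$ in place of $\overline{\Sigma}$. A matrix of degree $\gamma$ is then one whose $(i,i')$-entry lies in $D_{\sigma_i\gamma\sigma_{i'}^{-1}}$ for all $i,i'$.

\begin{lemma}\label{lem:end}
Up to graded isomorphism, the rings $\END_D(V)$ with $V$ nonzero and $\Gamma_0$-finite dimensional are exactly the rings $\M_K(D)(\overline{\sigma})$ with $\overline{\sigma}$ matricial for $D$.
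\end{lemma}

\begin{proof}
Given $V$, the union of finite pseudo-bases of the $V(e)$ is a pseudo-basis $v_k\in V_{\sigma_k^{-1}}$ $(k\in K)$ of $V$, and $\overline{\sigma}$ is matricial. Every matricial $\overline{\sigma}$ arises in this way: take $V=\bigoplus_k1_{r(\sigma_k)}D$ with $V_\gamma=\bigoplus_kD_{\sigma_k\gamma}$. An endomorphism $g$ of degree $\gamma$ amounts to an arbitrary choice of the elements
\[
g(v_l)=\sum_kv_ka_{kl}\in V_{\gamma\sigma_l^{-1}},\qquad a_{kl}\in D_{\sigma_k\gamma\sigma_l^{-1}}.
\]
By $d$-finiteness, only finitely many $a_{kl}$ can be nonzero. Composition corresponds to the matrix product, so $g\mapsto(a_{kl})$ gives the isomorphism.
\end{proof}

\subsection{Matrices over gr-division rings}

\begin{lemma}\label{lem:matrix}
Let $D$ be a gr-prime gr-division ring and let $\overline{\Sigma}$ be matricial for $D$. Then $R=\M_I(D)(\overline{\Sigma})$ is gr-simple, and it is gr-semisimple and $\Gamma_0$-artinian on both sides.
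\end{lemma}

\begin{proof}
For each pair $k=(i,\sigma)$ with $\sigma\in\Sigma_i$, put $p_k=1_{r(\sigma)}E_{ii}$. These are orthogonal homogeneous idempotents, and each local identity of $R$ is a finite sum of them. If $l=(i',\tau)$, then
\[
p_kRp_l=(1_{r(\sigma)}D1_{r(\tau)})E_{ii'},
\]
which is nonzero because $D$ is gr-prime. Multiplying a nonzero homogeneous element $aE_{ii'}$ of this group by $a^{-1}E_{i'i}$ on either side, we see that
\begin{equation}\label{eq:corner}
p_k\in zR\ \text{ and }\ p_l\in Rz\qquad\text{for all nonzero homogeneous } z\in p_kRp_l.
\end{equation}

If $z\in p_kR$ is nonzero and homogeneous, then some $zp_l$ is nonzero, so $p_k\in zR$. Hence $p_kR$ is a minimal graded right ideal. Each $R(e)$ is a finite direct sum of these, so $R$ is right gr-semisimple and right $\Gamma_0$-artinian. The left side is symmetric.

A nonzero graded ideal contains a nonzero homogeneous element of some $p_kRp_l$. By \eqref{eq:corner} it contains $p_k$, hence every $p_kRp_m$, hence every $p_m$. It therefore equals $R$.
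\end{proof}

\section{Structure of gr-semisimple rings}\label{sec:structure}

\emph{In this section, $R$ denotes a $\Gamma$-graded ring.}

\subsection{Shortest expressions of the local identities}
The next result treats the gr-simple and the gr-semisimple cases together.

\begin{proposition}\label{prop:key}
Let $\{S_j:j\in J\}$ be minimal graded right ideals such that $R=\sum_{j}RS_j$ and $S_iS_j=0$ for $i\neq j$. After possibly discarding some indices, there exist, for each $j\in J$, an object $e_j$, a gr-division ring $D_j$ with $\supp(D_j)\subseteq e_j\Gamma e_j$ and a $d$-finite sequence $\overline{\sigma}_j\in(e_j\Gamma)^{K_j}$ such that the rings $\M_{K_j}(D_j)(\overline{\sigma}_j)$ form a summable family and
\[
R\cong_{gr}\bigoplus_{j\in J}\M_{K_j}(D_j)(\overline{\sigma}_j).
\]
\end{proposition}

\begin{proof}
Let $e\in\Gamma_0$. Expanding $1_e\in\sum_jRS_j$ into products of homogeneous elements and keeping those of degree $e$, we obtain a finite sum
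\begin{equation}\label{eq:one}
1_e=\sum_{k\in K(e)}x_ky_k,\qquad x_k\in R_{\sigma_k^{-1}},\quad y_k\in(S_{j(k)})_{\sigma_k},\quad d(\sigma_k)=e.
\end{equation}
For each $e$, choose such an expression with the fewest terms. In particular, every $y_k$ is nonzero. Let $K$ be the disjoint union of the sets $K(e)$. We claim that
\begin{equation}\label{eq:claim}
y_kx_ls=\delta_{kl}s\qquad\text{for all } k,l\in K\text{ and } s\in S_{j(l)}.
\end{equation}

We may assume that $s$ is homogeneous. Say $l\in K(e)$. If $k\notin K(e)$, then $y_kx_l=0$ because $\sigma_k\sigma_l^{-1}$ is undefined. For $k\in K(e)$, put $s_k=y_kx_ls-\delta_{kl}s\in S_{j(k)}$. Each $s_k$ is homogeneous (for $k=l$, because $y_lx_l\in R_{r(\sigma_l)}$), and
\[
\sum_{k\in K(e)}x_ks_k=1_ex_ls-x_ls=0.
\]
Suppose that some $s_m\neq0$. By \eqref{eq:minimal}, $y_m=s_mc$ for some $c\in R$. Subtract $\sum_kx_ks_kc=0$ from \eqref{eq:one} and take components of degree $e$ to get
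\[
1_e=\sum_{k\in K(e)\setminus\{m\}}x_k\,(y_k-s_kc)_{\sigma_k}.
\]
This is a shorter expression of the form \eqref{eq:one}. The contradiction proves \eqref{eq:claim}.

\smallskip
We now read off the data in the statement. Put $K_j=\{k\in K:j(k)=j\}$ and $\overline{\sigma}_j=(\sigma_k)_{k\in K_j}$, and discard any $j$ with $K_j$ empty. For each remaining $j$, pick $l\in K_j$ and set
\[
e_j=r(\sigma_l),\qquad q_j=y_lx_l\in(S_j)_{e_j},\qquad D_j=q_jRq_j.
\]
By \eqref{eq:claim}, $q_j$ is a left identity for $S_j$, so it is a nonzero idempotent. For $k\in K_j$ we have $q_jy_k=y_k\neq0$, whence $r(\sigma_k)=e_j$. Replacing each $x_k$ by $x_kq_{j(k)}$ therefore preserves \eqref{eq:one}. After this replacement, \eqref{eq:claim} gives
\begin{equation}\label{eq:dual}
x_k\in Rq_{j(k)},\qquad y_k\in q_{j(k)}R,\qquad y_kx_l=\delta_{kl}\,q_{j(l)}\qquad(k,l\in K).
\end{equation}

The graded ring $D_j$ has identity $q_j$ and support in $e_j\Gamma e_j$. If $0\neq a\in(D_j)_\alpha$, then $a\in S_j$, so $ab=q_j$ for some $b\in R$ by \eqref{eq:minimal}. Then $q_jb_{\alpha^{-1}}q_j$ is a homogeneous right inverse of $a$ in $D_j$. It has a right inverse in turn, so it is a two-sided inverse of $a$. Thus $D_j$ is a gr-division ring. Since each $K(e)$ is finite, the sequences $\overline{\sigma}_j$ are $d$-finite. For the same reason the rings $\M_{K_j}(D_j)(\overline{\sigma}_j)$ form a summable family: the $j$-th one is zero in degree $\gamma$ unless $K_j$ meets $K(d(\gamma))$.

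\smallskip
Finally, consider the additive map
\[
\Psi\colon\bigoplus_{j\in J}\M_{K_j}(D_j)(\overline{\sigma}_j)\longrightarrow R,\qquad aE_{kl}\longmapsto x_kay_l.
\]
For $a$ of degree $\alpha$, both $aE_{kl}$ and its image have degree $\sigma_k^{-1}\alpha\sigma_l$. By \eqref{eq:dual}, $\Psi$ is multiplicative. It is injective because, again by \eqref{eq:dual}, $y_k\Psi(A)x_l$ is the $(k,l)$-entry of $A$ for $k,l\in K_j$. If $a\in R_\gamma$, then
\[
a=1_{r(\gamma)}a1_{d(\gamma)}=\sum_{k\in K(r(\gamma))}\ \sum_{l\in K(d(\gamma))}x_k(y_kax_l)y_l.
\]
Here $y_kax_l$ lies in $D_j$ when $j(k)=j(l)=j$, and otherwise it lies in $S_{j(k)}S_{j(l)}=0$. Hence $\Psi$ is surjective.
\end{proof}

\subsection{The gr-simple case}
The equivalence of (1)--(5) below is \cite[Theorem~5.23]{CMS}. Condition (6) and the last assertion come from \cite[Theorem~5.19 and Corollary~5.21]{CMS}.

\begin{theorem}\label{thm:simple}
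For $R\neq0$, the following conditions are equivalent.
\begin{enumerate}[\rm (1)]
\item $R$ is gr-simple and right $\Gamma_0$-artinian.
\item $R\cong_{gr}\M_I(D)(\overline{\sigma})$ for some $e\in\Gamma_0$, some gr-division ring $D$ with $\supp(D)\subseteq e\Gamma e$ and some $d$-finite $\overline{\sigma}\in(e\Gamma)^I$.
\item $R\cong_{gr}\M_I(D)(\overline{\Sigma})$ for some gr-prime gr-division ring $D$ and some $\overline{\Sigma}$ matricial for $D$.
\item $R\cong_{gr}\END_D(V)$, where $V$ is $\Gamma_0$-finite dimensional over a gr-division ring $D$ with $\supp(D)\subseteq e\Gamma e$ for some $e\in\Gamma_0$.
\item $R\cong_{gr}\END_D(V)$, where $V$ is $\Gamma_0$-finite dimensional over a gr-prime gr-division ring $D$.
\item $R$ is gr-simple and has a minimal graded right ideal.
\end{enumerate}
In {\rm(1)} and {\rm(6)}, ``right'' may be replaced by ``left''.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(6)$: Apply the chain condition in a nonzero $R(e)$.

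$(6)\Rightarrow(2)$: If $S$ is a minimal graded right ideal, then $RS$ is a graded ideal containing $S$, so $RS=R$. Apply Proposition~\ref{prop:key} to the family $\{S\}$.

$(2)\Rightarrow(4)$ and $(5)\Rightarrow(3)$ follow from Lemma~\ref{lem:end}. Condition (4) is a special case of (5), and $(3)\Rightarrow(1)$ follows from Lemma~\ref{lem:matrix}.

Lemma~\ref{lem:matrix} also shows that these conditions imply the left versions of (1) and (6). Applying this to $R^{op}$ gives the converse.
\end{proof}

\subsection{The general case}
It remains to find the right ideals required by Proposition~\ref{prop:key}.

\begin{lemma}\label{lem:choice}
If $R$ is right gr-semisimple, then it has minimal graded right ideals $S_j$ $(j\in J)$ such that $R=\sum_jRS_j$ and $S_iS_j=0$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $S,T,U$ range over the minimal graded right ideals. By minimality, $ST$ is always $0$ or $S$. Among those $S$ with $S^2=S$, consider the reflexive relation $ST=S$. It is transitive, since $ST=S$ and $TU=T$ give $SU=STU=ST=S$. It is symmetric, since $ST=S$ gives $STS=S^2\neq0$, so $TS\neq0$. Let the $S_j$ represent its equivalence classes. Then $S_iS_j=0$ for $i\neq j$.

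For any $T$ we have $T=TR=\sum_UTU$, so $T=TU$ for some $U$. Then $TU^2=T$, which forces $U^2=U$. Hence $U=US_j$ for some $j$, and $T=TUS_j\subseteq RS_j$. Summing over $T$ gives $R=\sum_jRS_j$.
\end{proof}

We arrive at \cite[Theorem~5.30 and Corollary~5.28]{CMS}.

\begin{theorem}\label{thm:semisimple}
The following conditions on $R$ are equivalent.
\begin{enumerate}[\rm (1)]
\item $R$ is right gr-semisimple.
\item $R\cong_{gr}\prod^{gr}_{j\in J}\M_{K_j}(D_j)(\overline{\sigma}_j)$, where the family of factors is summable, each $D_j$ is a gr-division ring with $\supp(D_j)\subseteq e_j\Gamma e_j$ for some $e_j\in\Gamma_0$, and $\overline{\sigma}_j\in(e_j\Gamma)^{K_j}$ is $d$-finite.
\item $R\cong_{gr}\prod^{gr}_{j\in J}\M_{K_j}(D_j)(\overline{\Sigma}_j)$, where the family of factors is summable, each $D_j$ is a gr-prime gr-division ring, and $\overline{\Sigma}_j$ is matricial for $D_j$.
\item $R\cong_{gr}\prod^{gr}_{j\in J}R_j$ for a summable family of gr-simple right $\Gamma_0$-artinian rings $R_j$.
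\end{enumerate}
In {\rm(1)} and {\rm(4)}, ``right'' may be replaced by ``left''.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Combine Lemma~\ref{lem:choice} with Proposition~\ref{prop:key}.

$(2)\Rightarrow(3)$: The first condition is a special case of the second.

$(3)\Rightarrow(4)$: Apply Lemma~\ref{lem:matrix} to each factor.

$(4)\Rightarrow(1)$: By Theorem~\ref{thm:simple} and Lemma~\ref{lem:matrix}, each $R_j$ is gr-semisimple on both sides. Its minimal graded one-sided ideals are also minimal graded one-sided ideals of $\bigoplus_jR_j\cong_{gr}R$. Hence $R$ is gr-semisimple on both sides.

In particular, right gr-semisimplicity implies left gr-semisimplicity, and passing to $R^{op}$ gives the converse. The symmetry of (4) is part of Theorem~\ref{thm:simple}.
\end{proof}

\section{Rings not assumed to be object unital}\label{sec:nonunital}

\emph{From here on, the existence of the elements $1_e$ is not assumed.}

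\medskip

The definitions of gr-prime and right $\Gamma_0$-artinian rings are unchanged, while a gr-simple ring is now also required to satisfy $R^2\neq0$. The ring $R$ is \emph{right gr-primitive} if it has a faithful graded right module $M$, with no unitality condition, such that $MR\neq0$ and the only graded submodules are $0$ and $M$. The next proof adapts the classical construction of the identity of a semiprime artinian ring. It is the only place where the argument of Brauer's Lemma appears.

\begin{proposition}\label{prop:units}
A gr-prime right $\Gamma_0$-artinian ring $R$ is object unital and gr-simple.
\end{proposition}

\begin{proof}
Nonzero graded right ideals $S,T$ satisfy $ST\neq0$, because otherwise $(S+RS)(T+RT)=0$. In particular, the left annihilator of $R$ is zero.

Let $A$ be a nonzero graded ideal and let $e\in\Gamma_0$. Choose $u\in A_e$ so that the graded right ideal $N_u=\{a-ua:a\in R(e)\}$ is minimal among those of this form. Suppose that $N_u\neq0$, and take a minimal graded right ideal $T\subseteq N_u$. Then $T=TA\subseteq A$. Since $T^2\neq0$, some homogeneous $t\in T$ satisfies $tT=T$, and $\{z\in T:tz=0\}=0$ by minimality. Write $t=tp$ with $p\in T$ homogeneous. From $t(p^2-p)=0$ we see that $p$ is a nonzero idempotent. As $p\in R(e)$, its degree is $e$. For $u'=u+p-pu\in A_e$ we get
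\[
N_{u'}=\{z-pz:z\in N_u\}\subseteq N_u.
\]
The inclusion is strict, since $pN_{u'}=0$ while $p\in N_u$. This contradicts the choice of $u$.

Thus $ua=a$ for all $a\in R(e)$. If $b\in R_\gamma$ and $d(\gamma)=e$, then $(b-bu)R=0$, so $bu=b$. Hence $R$ is object unital with $1_e=u\in A$. This holds for every $e$, so $A=R$.
\end{proof}

\begin{corollary}
A right $\Gamma_0$-artinian ring $R$ is gr-simple if and only if it is right gr-primitive. In that case $R$ is object unital, and both $R$ and $R^{op}$ satisfy the conditions of Theorem~\ref{thm:simple}.
\end{corollary}

\begin{proof}
Either condition makes $R$ gr-prime. In the first case $R^2=R$. In the second, $MA=M$ for every nonzero graded ideal $A$, so a product of two such ideals cannot vanish. Proposition~\ref{prop:units} now shows that $R$ is object unital and gr-simple, and Theorem~\ref{thm:simple} applies. The right annihilator of a minimal graded right ideal is a proper graded ideal, hence zero, so $R$ is also right gr-primitive.
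\end{proof}

Together with Theorem~\ref{thm:simple}, this gives \cite[Theorem~6.5]{CMS}. The description given there by endomorphisms of a left module is condition (4) of Theorem~\ref{thm:simple} for $R^{op}$.

\begin{thebibliography}{99}

\bibitem{Bre1} M. Bre\v{s}ar, \emph{An elementary approach to Wedderburn's structure theory}, Expo. Math. \textbf{28} (2010), 79--83.

\bibitem{Bre2} M. Bre\v{s}ar, \emph{The Wedderburn-Artin Theorem}, arXiv:2405.04588.

\bibitem{CLP} J. Cala, P. Lundstr\"om and H. Pinedo, \emph{Graded modules over object-unital groupoid graded rings}, Comm. Algebra \textbf{50} (2022), 444--462.

\bibitem{CMS} Z. Cristiano, W. Marques de Souza and J. S\'anchez, \emph{Groupoid graded semisimple rings}, arXiv:2408.03141, version of July 2025.

\bibitem{Gao} S. Gao, \emph{A constructive proof of the Wedderburn-Artin theorem}, arXiv:1403.4731.

\bibitem{Hen} D. W. Henderson, \emph{A short proof of Wedderburn's theorem}, Amer. Math. Monthly \textbf{72} (1965), 385--386.

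\bibitem{Lund} P. Lundstr\"om, \emph{The category of groupoid graded modules}, Colloq. Math. \textbf{100} (2004), 195--211.

\bibitem{Mit} B. Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972), 1--161.

\bibitem{NVO} C. N\u{a}st\u{a}sescu and F. Van Oystaeyen, \emph{Methods of Graded Rings}, Lecture Notes in Math. 1836, Springer, 2004.

\bibitem{Nic} W. K. Nicholson, \emph{A short proof of the Wedderburn-Artin theorem}, New Zealand J. Math. \textbf{22} (1993), 83--86.

\end{thebibliography}

\end{document}
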